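\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{The cells of the log-concave maximum likelihood estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logarithm of the log-concave maximum likelihood estimator of $n$ equally weighted points in $\R^d$ is piecewise affine. We determine the largest possible number of pieces for all $n$ and $d$. If $d\geq2$ and $n\geq d+3$, then it is one less than the number of facets of the cyclic $(d+1)$-polytope with $n$ vertices. We also show that, for $d\geq 2$, every log-concave piecewise log-affine density on a polytope is the estimator of a set of distinct, equally weighted points. This solves two problems of Robeva, Sturmfels, and Uhler.
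\end{abstract}

\maketitle

\section{Introduction}

Log-concavity is a standard shape constraint in nonparametric statistics, because it allows one to estimate a density by maximum likelihood without tuning parameters. The univariate estimator was characterized by D\"umbgen and Rufibach \cite{DR09}. In 2010, Cule, Samworth, and Stewart proved that the estimator exists and is unique in every dimension, and that its logarithm is piecewise affine \cite{CSS10}. Their algorithm integrates over the pieces of a subdivision in each step. The polynomial time algorithm of Axelrod et al.\ \cite{ADSSV19} avoids listing the pieces, and exact solutions were studied by Grosdos et al.\ \cite{GHK23}.

Robeva, Sturmfels, and Uhler related the estimator to secondary polytopes \cite{RSU19}. They showed that every regular subdivision occurs if the data points carry suitable weights. Equal weights, which is the case of an ordinary sample, are more restrictive. For instance, $d+2$ equally weighted points in $\R^d$ never produce more than one piece \cite[\S5]{RSU19}.

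\smallskip
This article concerns equal weights. A \emph{sample} is a set $X\subset\R^d$ of $n$ distinct points which affinely span $\R^d$. Its \emph{estimator} is the log-concave probability density $e^{h_X}$ which maximizes $\sum_{x\in X}h_X(x)$. It is supported on $\conv(X)$, and the graph of $h_X$ is the upper boundary of the polytope
\begin{equation}\label{eq:lift}
Q_X=\conv\{\,(x,h_X(x))\mid x\in X\,\}\subset\R^{d+1},
\end{equation}
see \cite{CSS10} and \cite[\S2]{RSU19}. Thus $h_X$ is a \emph{tent function}, by which we mean a concave, continuous, piecewise affine function on a full-dimensional polytope. The \emph{cells} of a tent function are the maximal polytopes on which it is affine.

\begin{definition}
We denote by $n(c,d)$ the smallest size of a sample $X\subset\R^d$ such that $h_X$ has at least $c$ cells.
\end{definition}

Problem 5.7 of \cite{RSU19} asks for the value of $n(c,d)$, and for upper and lower bounds. It is shown there that $n(2,d)=d+3$ for $d\geq2$, and a planar example with six points and seven cells is computed. We know of no later progress. The answer involves the number
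\[
\varphi(n,d)=\binom{n-1-\lfloor d/2\rfloor}{\lceil d/2\rceil}+\binom{n-1-\lceil d/2\rceil}{\lfloor d/2\rfloor}
\]
of facets of the cyclic polytope $C(n,d+1)$.

\begin{thm}\label{thm:Main}
Let $d\geq2$ and $n\geq d+3$. The largest number of cells of $h_X$, over all samples $X\subset\R^d$ of size $n$, is $\varphi(n,d)-1$. For $d=1$, the largest number is $n-2$ if $n\geq5$, and it is $1$ if $n\leq4$. Consequently, for all $c\geq2$,
\[
n(c,d)=\begin{cases}\max\{5,\,c+2\}&\text{if }d=1,\\ \min\{\,n\geq d+3\mid\varphi(n,d)>c\,\}&\text{if }d\geq2.\end{cases}
\]
\end{thm}

For example, the maximum is $2n-5$ for $d=2$ and $n(n-3)/2-1$ for $d=3$. In fixed dimension, $n(c,d)$ has order $c^{1/\lceil d/2\rceil}$.

\smallskip
Problem 5.8 of \cite{RSU19} asks which simplicial polytopes can be \emph{realized} with equal weights. That is, the cells of $h_X$ should form the boundary complex of the polytope with one facet removed. As in \cite{RSU19}, the polytope may have fewer than $n$ vertices. We show that one can even prescribe the density.

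\begin{thm}\label{thm:Realization}
Let $d\geq2$, and let $h$ be a tent function in $\R^d$ with $\int e^h=1$. For every sufficiently large $n$, there is a sample $X$ of size $n$ with $h_X=h$. In particular, every polytope of dimension at least three, simplicial or not, can be realized with equal weights.
\end{thm}

\begin{remark}[Sample points which are not vertices]
For $d\geq2$, the extremal samples constructed for Theorem~\ref{thm:Main} realize $C(n,d+1)$ with every sample point a vertex. This cannot be required in Theorem~\ref{thm:Realization}, not even for polytopes with many vertices; see Proposition~\ref{prop:Kleetope}. We do not classify the polytopes for which it can.
\end{remark}

Let us indicate how the extremal samples are found. If all sample points are vertices of a triangulation, then optimality means that the vertices receive equal shares of the mass. We degenerate the cyclic polytope so that $n-d$ of its vertices lie on one edge of a simplex. Only linearly many cells retain a positive volume, and the shares along the edge can be balanced one at a time. The remaining equations are solved by a sign argument, which survives the perturbation back to a cyclic polytope.

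\subsection{Disposition}
Optimality conditions and shares are recalled in \S\ref{sec:Prelim}. The balancing along an edge is carried out in \S\ref{sec:Chains}. Theorem~\ref{thm:Main} is proved for $d=1$ in \S\ref{sec:Univariate}, and for $d\geq2$ in \S\ref{sec:Cyclic}. The realization problem is treated in \S\ref{sec:Realization}.

\section{Preliminaries on tent functions}\label{sec:Prelim}

\subsection{Optimality}
Let $\rho$ and $\mu$ be finite measures on a simplex $\sigma$. We say that $\rho$ \emph{dominates} $\mu$ if $\int g\,d\rho\leq\int g\,d\mu$ for all concave $g\colon\sigma\to\R$. Equality then holds for affine $g$. The following conditions are versions of those in \cite{DR09,DSS11}.

\begin{lemma}\label{lem:Optimal}
Let $X$ be a sample of size $n$, and let $P=\conv(X)$.
\begin{enumerate}
\item[(a)] If $g\colon P\to\R$ is bounded and $h_X+tg$ is concave for small $t>0$, then $\frac1n\sum_{x\in X}g(x)\leq\int_Pg\,e^{h_X}$.
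\item[(b)] Let $h$ be a tent function on $P$ which is affine on the simplices of a triangulation $T$. Assume that $w\sum_{x\in X}\delta_x=\sum_{\sigma\in T}\rho_\sigma$ for some $w>0$, where $\rho_\sigma$ is a measure on $\sigma$ dominating $e^h\,dx|_\sigma$. Then $h-h_X$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), differentiate $\frac1n\sum_x(h_X+tg)(x)-\log\int e^{h_X+tg}$ at $t=0$.

In (b) we have $\int e^h=nw$, so after adding a constant to $h$ we can assume that $\int e^h=1$ and $w=1/n$. If $e^g$ is a log-concave density which is positive on $X$, then
\[
\frac1n\sum_{x\in X}g(x)\leq\int_Pg\,e^h\leq\int_Ph\,e^h=\frac1n\sum_{x\in X}h(x).
\]
The middle step is Jensen's inequality, and the last step holds as $h$ is affine on each $\sigma$. Hence $e^h$ is the estimator.
\end{proof}

\subsection{Shares}
Let $\sigma$ be a simplex with vertices $v_0,\dots,v_d$ and barycentric coordinates $\lambda_0,\dots,\lambda_d$. Let $h$ be affine on $\sigma$, with \emph{heights} $y_i=h(v_i)$. The \emph{mass} of $\sigma$ is $m=\int_\sigma e^h$, and the \emph{share} of $v_i$ is $s_i=\int_\sigma\lambda_ie^h$. We write divided differences with square brackets, and we call $V=d!\vol(\sigma)$ the \emph{normalized volume}. The Hermite--Genocchi formula and its derivatives give, for $i\neq j$,
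\begin{equation}\label{eq:HG}
\begin{gathered}
m=V\exp[y_0,\dots,y_d],\qquad s_i=V\exp[y_0,\dots,y_d,y_i],\\
\int_\sigma\lambda_i\lambda_je^h=V\exp[y_0,\dots,y_d,y_i,y_j].
\end{gathered}
\end{equation}
If we assign zero shares in degenerate simplices, then shares are continuous functions of the vertices and heights.

\begin{lemma}\label{lem:Shares}
Let $i\neq j$ and $t=y_i-y_j\geq0$. Then:
\begin{enumerate}
\item[(a)] $s_j\leq s_i\leq(1+t)s_j$;
\item[(b)] $t\,s_j\leq m$;
\item[(c)] if $y_i$ is the largest height, then $s_j\geq m/(2^de(t+2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:HG} we have $s_i-s_j=t\int_\sigma\lambda_i\lambda_je^h$, which gives (a).

The derivative of $\lambda_je^h$ in the direction $v_i-v_j$ is $(t\lambda_j-1)e^h$. Each chord of $\sigma$ in this direction ends on the facet $\lambda_j=0$, so the derivative has a nonpositive integral along it. This gives (b).

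For (c), put $\theta=1/(t+2)$ and $x'=(1-\theta)x+\theta v_j$ for $x\in\sigma$. Then $\lambda_j(x')\geq\theta$ and $h(x')\geq h(x)-\theta t$. Hence $s_j\geq\theta(1-\theta)^de^{-\theta t}m$.
\end{proof}

If $h$ is affine on the simplices of a triangulation $T$, then the \emph{weight} $W(v)$ of a vertex is the sum of its shares. Equivalently, $W(v)=\int\lambda_ve^h$, where $\lambda_v$ is the hat function of $v$. The next statement is a special case of the description of optimal weights in \cite[\S3]{RSU19}.

\begin{corollary}\label{cor:Balanced}
Let the cells of a tent function $h$ form a triangulation with vertex set $X$. Then $h-h_X$ is constant if and only if all vertices have the same weight.
\end{corollary}

\begin{proof}
On each cell, $\sum_is_i\delta_{v_i}$ dominates $e^h\,dx$, since a concave function lies above its affine interpolant. So equal weights suffice, by Lemma~\ref{lem:Optimal}(b). Conversely, $h\pm t\lambda_v$ is concave for small $t$, and Lemma~\ref{lem:Optimal}(a) applies to $\pm\lambda_v$.
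\end{proof}

\section{Chains}\label{sec:Chains}

Fix $y'\in\R^{d-1}$, and put $G(t)=\exp[t,y']$. For $d=1$, this means $G=\exp$. All divided differences of $G$ are positive. Consider a simplex with heights $(u,u-g,y')$ and normalized volume $g>0$. The shares of its first two vertices are
\begin{align*}
\alpha(u,g)&=g\,G[u,u,u-g]=G'(u)-G[u,u-g],\\
\beta(u,g)&=g\,G[u,u-g,u-g],
\end{align*}
and they satisfy
\begin{equation}\label{eq:Difference}
\alpha(u,g)-\beta(u,g)=g^2\,G[u,u,u-g,u-g]>0.
\end{equation}

\begin{definition}
Let $u=u_1>\dots>u_N$. For $j<N$, put $g_j=u_j-u_{j+1}$, $\alpha_j=\alpha(u_j,g_j)$, and $\beta_j=\beta(u_j,g_j)$. The sequence is a \emph{chain} with \emph{top} $u$ and \emph{weights} $w_1,\dots,w_N$ if
\[
\alpha_1=w_1,\qquad\beta_{j-1}+\alpha_j=w_j\quad(1<j<N),
\]
and if the \emph{remainder} $\alpha_N:=w_N-\beta_{N-1}$ is positive.
\end{definition}

\begin{lemma}\label{lem:Chain}
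Fix $N\geq 2$, and let $(u,y')$ range over a compact set. Put $\kappa=2/G''(u)$ and $\gamma=\kappa^2G'''(u)/6$. For all small $w>0$, there is a unique chain with top $u$ and all weights equal to $w$. Uniformly as $w\to0$,
\begin{align*}
\alpha_j&=w+O(w^2),& g_j&=\kappa w+O(w^2)&&\text{for odd }j,\\
\alpha_j&=\tfrac j2\gamma w^2+O(w^3),& g_j&=O(w^2)&&\text{for even }j,
\end{align*}
and $\alpha_j+\alpha_{j+1}=w+O(w^4)$ for even $j<N$. For fixed small $w$, the chain persists, and depends continuously on all data, when the weights are slightly changed.
\end{lemma}

\begin{proof}
The function $g\mapsto\alpha(u,g)$ has positive derivative and equals $g/\kappa+O(g^2)$. So every small value $\alpha_j>0$ determines a unique $g_j>0$. If $0<\alpha_j\leq w$, then $0<\beta_j<w$ by \eqref{eq:Difference}, and hence $0<\alpha_{j+1}=w-\beta_j<w$. By induction, the chain exists, and $g_j=\kappa\alpha_j+O(w^2)=O(w)$. Persistence follows because each step is continuous and each $\alpha_j$ is positive.

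Put $e_j=\alpha_j-\beta_j$, so that
\[
\alpha_j+\alpha_{j+1}=w+e_j.
\]
By \eqref{eq:Difference}, $e_j=O(w^2)$. Thus $\alpha_j=w+O(w^2)$ for odd $j$, and $\alpha_j=O(w^2)$ for even $j$. This gives the estimates for $g_j$. Applying \eqref{eq:Difference} again, we get $e_j=\gamma w^2+O(w^3)$ for odd $j$, and $e_j=O(w^4)$ for even $j$. It remains to use $\alpha_2=e_1$ and $\alpha_{j+2}=\alpha_j+e_{j+1}-e_j$.
\end{proof}

\section{The univariate case}\label{sec:Univariate}

If $h$ drops by $\tau\in\R$ along an interval, then the ratio of the left share to the right share is
\[
r(\tau)=\frac{\int_0^1(1-t)e^{-\tau t}\,dt}{\int_0^1t\,e^{-\tau t}\,dt}=1+\frac\tau3+O(\tau^2).
\]
The mean of $t$ with respect to $e^{-\tau t}dt$ decreases from $1$ to $0$ as $\tau$ runs through $\R$. Hence $r\colon\R\to(0,\infty)$ is an increasing bijection.

\begin{prop}\label{prop:UniUpper}
Let $d=1$. If $h_X$ has $c\geq2$ cells, then $n\geq\max\{5,c+2\}$.
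\end{prop}

\begin{proof}
The endpoints $t_0<\dots<t_c$ of the cells are sample points. Let the $i$-th cell have length $\ell_i$ and drop $\tau_i$, and let $A_i/n$ and $B_i/n$ be its left and right shares. Lemma~\ref{lem:Optimal}(a) gives $n\int\lambda_ve^{h_X}=\sum_{x\in X}\lambda_v(x)$ for each hat function $\lambda_v$.

Assume that $n=c+1$. Then $A_1=1=B_1+A_2$, so $A_1>B_1$, and $h_X$ decreases on the first cell. By symmetry it increases on the last cell, which contradicts concavity.

It remains to exclude $c=2$ and $n=4$. After a reflection, the fourth point lies in the second cell. Then, for some $0<\lambda<1$,
\[
A_1=1,\qquad B_1+A_2=1+\lambda,\qquad B_2=2-\lambda.
\]
If $\tau_2\geq\tau_1$, then $A_2=B_2r(\tau_2)>r(\tau_1)=1/B_1$, and so $B_1+A_2>2$. Hence $\tau_2<\tau_1$.

By Lemma~\ref{lem:Optimal}(a), the function
\[
t\mapsto\sum_{x\in X}(t-x)_+-n\int(t-x)_+\,e^{h_X(x)}\,dx
\]
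is nonnegative, and it vanishes at $t_1$. Its right derivative there is $2-A_1-B_1$. Therefore $B_1\leq1$ and $\tau_1\geq0$. Concavity gives $\tau_1/\ell_1<\tau_2/\ell_2$, so $0<\tau_2<\tau_1$ and $\ell_2<\ell_1$. As the density is decreasing, we obtain
\[
B_2\leq\tfrac12\ell_2e^{h_X(t_1)}<\tfrac12\ell_1e^{h_X(t_1)}\leq A_1=1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main} for $d=1$]
By Proposition~\ref{prop:UniUpper}, it suffices to find $N+2$ points with $N$ cells, for each $N\geq3$. Take the chain for $G=\exp$ with top $0$ and small equal weights $w$. Here $\kappa=2$ and $\gamma=2/3$. It describes a function of slope $-1$ on $N-1$ consecutive intervals, with endpoints $p_j=-u_j$.

Append an interval $[p_N,q]$ on which the function is affine, with left share $w+\alpha_N$ and right share $w$. Its drop $\tau$ is determined by $r(\tau)=1+\alpha_N/w$, and its length by its mass. Its slope is
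\[
-\,\frac{e^{u_N}(1-e^{-\tau})}{2w+\alpha_N}.
\]
Let $w\to0$. For odd $N$, we have $\tau\to r^{-1}(2)>0$, and the slope tends to $-\infty$. For even $N$, we have $\alpha_N\sim Nw^2/3$ and $\tau\sim Nw$, and the slope tends to $-N/2\leq-2$. Fix $w$ such that the slope is less than $-1$.

Now repeat the construction with two small changes. Give the $j$-th interval slope $-(1+j\varepsilon)$ for $j<N$, choosing its length so that the equations of a chain still hold for the shares. Give the last interval the shares $\alpha_N+(1-\varepsilon)w$ and $(1+\varepsilon)w$. By continuity, for small $\varepsilon>0$ we obtain a tent function $h$ with $N$ cells.

Put $x=(1-\varepsilon)p_N+\varepsilon q$ and $X=\{p_1,\dots,p_N,x,q\}$. On the $j$-th cell, for $j<N$, the measure $\alpha_j\delta_{p_j}+\beta_j\delta_{p_{j+1}}$ dominates $e^h\,dx$. On the last cell, take
\[
\rho=\alpha_N\delta_{p_N}+w\delta_x+w\delta_q.
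\]
It integrates affine functions as $e^h\,dx$ does. So it suffices to test concave functions $g$ which vanish at $p_N$ and $q$. Such a $g$ is at least $g(x)\geq0$ times the hat function on $[p_N,q]$ with peak at $x$. As $\varepsilon\to0$, the integral of this hat function against $e^h$ tends to $w+\alpha_N>w$. Hence $\int_{p_N}^qg\,e^h\geq w\,g(x)=\int g\,d\rho$ for small $\varepsilon$. By Lemma~\ref{lem:Optimal}(b), $h-h_X$ is constant.
\end{proof}

\section{Cyclic tent functions}\label{sec:Cyclic}

Throughout this section, $d\geq2$ and $N=n-d\geq3$. We use three classical results.
\begin{itemize}
\item \emph{The upper bound theorem} \cite{McM70}. A $(d+1)$-polytope with at most $n$ vertices has at most $\varphi(n,d)$ facets.
\item \emph{Gale's evenness condition} \cite[Theorem 0.7]{Zie95}. The polytope $C(n,d+1)$ is simplicial. A set of $d+1$ vertices is a facet if and only if any two vertices outside it are separated, along the moment curve, by an even number of its elements.
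\item \emph{The Poincar\'e--Miranda theorem} \cite{Kul97}. A continuous map from a box in $\R^k$ to $\R^k$ has a zero if, for each $i$, its $i$-th component is positive on one and negative on the other of the two facets orthogonal to the $i$-th axis.
\end{itemize}

\subsection{A degenerate configuration}
Put $U=8(d+1)N+1$. We first choose $w>0$ small, and then $0<\xi<w$ small. Let $\mathcal B\subset\R^{n-1}$ be the box with coordinates
\[
w_2,\dots,w_N\in[w-\xi,w+\xi],\quad z_3,\dots,z_d\in[0,U],\quad\theta\in[0,1],\quad\nu\in[\tfrac14,\tfrac34].
\]
Let $\kappa_0=\kappa_0(z)$ be the value of $\kappa$ for $u=0$ and $y'=(0,-z_3,\dots,-z_d)$. To a point of $\mathcal B$ we associate
\begin{align*}
u&=(1-\theta)\big(\lceil N/2\rceil+\tfrac14\big)\kappa_0w+\theta U,\\
y'&=(0,u-z_3,\dots,u-z_d),
\end{align*}
and the chain with top $u$ and weights $w_1=w,w_2,\dots,w_N$. Since $w$ is small, $u-u_N\leq1$. Define
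\[
\ell=\frac{\alpha_N}{G[u_N,u_N,0]}>0,\qquad\Lambda=u-u_N+\ell.
\]

\begin{lemma}\label{lem:Concave}
We have $\ell<u_N$ on $\mathcal B$.
\end{lemma}

\begin{proof}
By compactness, it suffices to treat $\xi=0$. Lemma~\ref{lem:Chain} gives $\ell=O(w)$ and $u_N=u-\lfloor N/2\rfloor\kappa w+O(w^2)$. This settles the case $u\geq\sqrt w$.

If $u\leq\sqrt w$, then $\kappa=\kappa_0+o(1)$ and $G[u_N,u_N,0]=1/\kappa_0+o(1)$, uniformly as $w\to0$. With $\iota=\lceil N/2\rceil-\lfloor N/2\rfloor$, we obtain
\[
\ell=(\iota+o(1))\,\kappa_0w\quad\text{and}\quad u_N\geq(\iota+\tfrac14-o(1))\,\kappa_0w.\qedhere
\]
\end{proof}

Let $a_1,\dots,a_d$ be the standard basis vectors multiplied by $\Lambda^{1/d}$, so that $P=\conv(0,a_1,\dots,a_d)$ has normalized volume $\Lambda$. Put
\begin{equation}\label{eq:Path}
b=\nu a_1+(1-\nu)a_2,\qquad p_j=\frac{u-u_j}{\Lambda}\,b\quad(1\leq j\leq N).
\end{equation}
We assign the height $u_j$ to $p_j$, the height $0$ to $a_1$ and $a_2$, and the height $u-z_i$ to $a_i$ for $i\geq3$. A hat denotes a point lifted to its height.

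The points $\hat p_1,\dots,\hat p_N$ lie in this order on a line. Over $p_N$, the hyperplane through $\hat p_1,\hat a_1,\dots,\hat a_d$ has height $u\ell/\Lambda$. By Lemma~\ref{lem:Concave},
\begin{equation}\label{eq:Above}
u_N-\frac{u\ell}{\Lambda}=\frac{(u-u_N)(u_N-\ell)}{\Lambda}>0,
\end{equation}
so $\hat p_N$ lies strictly above this hyperplane.

Label the vertices of $C(n,d+1)$, in their order along the moment curve, by
\begin{equation}\label{eq:Order}
a_1,\ p_1,\dots,p_N,\ a_2,\ a_3,\dots,a_d.
\end{equation}
By Gale's condition, the facets containing $A=\{a_3,\dots,a_d\}$ are
\begin{gather*}
F_0=\{p_1,a_1,a_2\}\cup A,\qquad\sigma_N=\{p_N,a_1,a_2\}\cup A,\\
\sigma_j^i=\{p_j,p_{j+1},a_i\}\cup A\qquad(1\leq j<N,\ i=1,2).
\end{gather*}
Let $T$ be the set of all facets of $C(n,d+1)$ other than $F_0$. For any positions and heights of the points \eqref{eq:Order}, let $W(v)$ be the sum of the shares of $v$ in the simplices of $T$, which may be degenerate.

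In the configuration \eqref{eq:Path}, a simplex which omits some $a_i\in A$ lies in the hyperplane $x_i=0$ and contributes nothing. The simplices $\sigma_j^1$, $\sigma_j^2$, and $\sigma_N$ have normalized volumes $(1-\nu)g_j$, $\nu g_j$, and $\ell$. By the definitions of a chain and of $\ell$, it follows that
\begin{equation}\label{eq:PathWeights}
W(p_j)=w_j\qquad(1\leq j\leq N).
\end{equation}

\begin{prop}\label{prop:Signs}
Each of the following $n-1$ functions has strictly opposite signs on the two facets of $\mathcal B$ belonging to the indicated coordinate:
\[
\begin{array}{ll}
w_j:&W(p_j)-W(p_1)\qquad(2\leq j\leq N),\\
z_i:&W(a_i)-W(p_1)\qquad(3\leq i\leq d),\\
\nu:&W(a_2)-W(a_1),\\
\theta:&W(a_1)+W(a_2)-2W(p_1).
\end{array}
\]
\end{prop}

\begin{proof}
For $w_j$, this is \eqref{eq:PathWeights}. Since $a_1$ and $a_2$ have the same height, $W(a_2)-W(a_1)$ is a positive multiple of $2\nu-1$. Three kinds of facets remain.

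\smallskip
\underline{Case 1}: $z_i=U$ or $\theta=1$. Every simplex of $T$ contains some $p_j$, and no vertex lies more than $1$ above $p_j$. By Lemma~\ref{lem:Shares}(a), the mass of the simplex is at most $2(d+1)$ times the share of $p_j$. So the total mass is at most $2(d+1)\sum_jw_j\leq4(d+1)Nw$. By Lemma~\ref{lem:Shares}(b), a vertex which lies at least $U-1$ below every $p_j$ has weight at most $w/2$. This applies to $a_i$ if $z_i=U$, and to $a_1$ and $a_2$ if $\theta=1$. The function in question is negative.

\smallskip
\underline{Case 2}: $z_i=0$. Then $a_i$ is at least as high as every $p_j$, and it belongs to all nondegenerate simplices. Lemma~\ref{lem:Shares}(a) gives $W(a_i)\geq\alpha_1+\dots+\alpha_N>w$.

\smallskip
\underline{Case 3}: $\theta=0$. We claim that $S=W(a_1)+W(a_2)$ exceeds $2w$. By compactness, we can assume that $\xi=0$. By \eqref{eq:HG},
\begin{align*}
S&=\sum_{j<N}g_j\,G[u_j,u_{j+1},0]+2\ell\,G[u_N,0,0]\\
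&=\sum_{j<N}\big(\alpha_j-u_jg_j\,G[u_j,u_j,u_{j+1},0]\big)+2\big(\alpha_N-u_N\ell\,G[u_N,u_N,0,0]\big).
\end{align*}
Here $u_j$, $g_j$, and $\ell$ are all $O(w)$. Lemma~\ref{lem:Chain} gives $S=\frac{N+3}2w+O(w^2)$ for odd $N$, and $S=\frac N2w+O(w^2)$ for even $N$. This proves the claim unless $N=4$.

For $N=4$, the same lemma gives
\[
\alpha_1+(\alpha_2+\alpha_3)+2\alpha_4=2w+4\gamma w^2+O(w^3).
\]
Up to $O(w^2)$, we have $u_1=\frac94\kappa w$, $u_3=\frac54\kappa w$, and $g_1=g_3=\kappa w$. Also, $g_2$ and $\ell$ are $O(w^2)$. The third divided differences above equal $G'''(u)/6+O(w)$. So the subtracted terms add up to $\frac72\gamma w^2+O(w^3)$, and
\[
S=2w+\tfrac12\gamma w^2+O(w^3)>2w.\qedhere
\]
\end{proof}

\subsection{Perturbing to a cyclic polytope}
We now fix $w$ and $\xi$.

\begin{prop}\label{prop:Perturb}
The lifted configuration has arbitrarily small perturbations, continuous on $\mathcal B$, whose convex hull is combinatorially $C(n,d+1)$ with the labeling \eqref{eq:Order}, and whose upper facets are exactly those in $T$.
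\end{prop}

\begin{proof}
First, replace $b$ in \eqref{eq:Path} by $(1-\delta)b+\frac\delta d\sum_ia_i$, keeping all heights. Fix $\delta>0$ so small that $\hat p_N$ stays strictly above the hyperplane of $F_0$ throughout $\mathcal B$, as is possible by \eqref{eq:Above}. Now $p_N$ is interior to $P$. The points $\hat p_j$ lie on an edge of the $(d+1)$-simplex
\[
Q^0=\conv(\hat p_1,\hat p_N,\hat a_1,\dots,\hat a_d).
\]

Attach the nodes $0$ and $1$ to $p_1$ and $p_N$, the node $-1$ to $a_1$, and the node $i$ to $a_i$ for $i\geq2$. Let $L_0,L_1,K_1,\dots,K_d$ be the corresponding Lagrange polynomials, of degree $d+1$. On $(0,1)$, the polynomials $L_0$ and $L_1$ are positive, and $L_1/L_0$ is a positive multiple of $t/(1-t)$. Hence there are unique $0=t_1<\dots<t_N=1$, continuous on $\mathcal B$, for which
\[
\hat p_j^{\,\varepsilon}=\frac{L_0(t_j)\,\hat p_1+L_1(t_j)\,\hat p_N+\varepsilon\sum_iK_i(t_j)\,\hat a_i}{L_0(t_j)+L_1(t_j)+\varepsilon\sum_iK_i(t_j)}
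\]
equals $\hat p_j$ when $\varepsilon=0$. Let $Q^\varepsilon$ be the convex hull of these points and the $\hat a_i$.

For small $\varepsilon>0$, consider the linear map which sends the vectors $(1,t,\dots,t^{d+1})$ at the $d+2$ nodes to $(1,\hat p_1)$, $(1,\hat p_N)$, and $\varepsilon(1,\hat a_i)$. It is invertible, and it sends $(1,t_j,\dots,t_j^{d+1})$ to a positive multiple of $(1,\hat p_j^{\,\varepsilon})$. So it maps the cone over a cyclic polytope onto the cone over $Q^\varepsilon$, respecting \eqref{eq:Order}.

Assume that, for arbitrarily small $\varepsilon$ and suitable points of $\mathcal B$, some $F\in T$ is not an upper facet of $Q^\varepsilon$. As $F\neq F_0$, it contains some $p_j$ with $j\geq2$. Passing to a limit, we obtain a supporting hyperplane of some $Q^0$ at $\hat p_j$ whose outer normal has nonpositive last coordinate. Since $\hat p_j$ lies on the half-open edge $(\hat p_1,\hat p_N]$, this hyperplane contains $\hat p_N$. That is impossible, because the points just below $\hat p_N$ are interior to $Q^0$.

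Thus all facets in $T$ are upper facets for small $\varepsilon$. Some facet is a lower facet, and it must be $F_0$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:Main}}

\begin{proof}[Proof of Theorem~\ref{thm:Main} for $d\geq2$]
If $h_X$ has more than one cell, then the polytope $Q_X$ of \eqref{eq:lift} has dimension $d+1$. The cells correspond to its upper facets, and it has at least one lower facet. By the upper bound theorem, there are at most $\varphi(n,d)-1$ cells.

Conversely, the weights $W(v)$ are continuous in the positions and heights, and $\mathcal B$ is compact. So the signs in Proposition~\ref{prop:Signs} persist under a sufficiently small perturbation from Proposition~\ref{prop:Perturb}. By the Poincar\'e--Miranda theorem, the $n-1$ perturbed functions have a common zero in $\mathcal B$. At this point, all $n$ weights are equal.

The upper boundary of the perturbed polytope is the graph of a tent function $h$. Its cells are the $\varphi(n,d)-1$ simplices of $T$, and their vertices form a sample $X$ of size $n$. By Corollary~\ref{cor:Balanced}, $h-h_X$ is constant.

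The formula for $n(c,d)$ follows, since a sample of size at most $d+2$ has only one cell \cite[\S5]{RSU19}.
\end{proof}

\begin{remark}
The Jacobian of the weights with respect to the heights is the Gram matrix $\big(\int\lambda_v\lambda_{v'}e^h\big)$, which is invertible. By the implicit function theorem, every sample near the one just constructed is also extremal. Since the estimator is affinely equivariant, the bound is attained with positive probability by $n$ independent draws from any density which is positive on an open set.
\end{remark}

\section{On the realization of polytopes}\label{sec:Realization}

We imitate a heavy vertex by a cluster of sample points. This idea is used in \cite[\S5]{RSU19}, with a cluster of two points, to obtain a nontrivial subdivision. To prescribe the estimator exactly, we must also ensure that the clusters create no new cells.

\subsection{Dominating a measure on one simplex}
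Let $\sigma$ be a $d$-simplex, and let $\mu$ be a measure on $\sigma$ with a positive continuous density. For each vertex $v$, put $s_v=\int\lambda_v\,d\mu$.

\begin{lemma}\label{lem:Stability}
There are constants $c,C>0$ such that the following holds for all small $\eta>0$. Let $g\geq0$ be concave on $\sigma$, and let $q_v\in\sigma$ satisfy $\lambda_v(q_v)\geq1-\eta$. Put $L=\sum_vg(q_v)\lambda_v$ and $D=\sup_\sigma(g-L)_+$. Then
\[
\int g\,d\mu\geq\sum_v(s_v-C\eta)\,g(q_v)+cD.
\]
\end{lemma}

\begin{proof}
Put $S=\sum_vg(q_v)$ and $\sigma'=\conv\{q_v\}$. If $x=\sum_vt_vq_v$ is a convex combination, then $\lambda_v(x)\leq t_v+\eta$. Hence the concave function $k=g-L+\eta S$ is nonnegative on $\sigma'$.

Let $z$ be the barycenter of $\sigma$. For some $\theta=O(\eta)$, the map $\psi(x)=(1-\theta)x+\theta z$ sends $\sigma$ into $\sigma'$. As $g\geq0$ and $L\leq S$, we have
\[
(g-L)(\psi(x))\geq(1-\theta)(g-L)(x)-\theta S.
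\]
Therefore $\sup_{\sigma'}k\geq D/2-\theta S$. The Lebesgue mean of a nonnegative concave function on a convex body is at least $1/(d+1)$ times its supremum. It follows that $\int_{\sigma'}(g-L)\,d\mu\geq cD-O(\eta)S$. On $\sigma\setminus\sigma'$, which has measure $O(\eta)$, we have $g-L\geq-S$. Finally, $\int L\,d\mu=\sum_vs_vg(q_v)$.
\end{proof}

\begin{prop}\label{prop:Cell}
Fix $K>0$, and let $n$ be sufficiently large in terms of $\mu$ and $K$. Let $\rho$ be a measure on $\sigma$ with an atom at each vertex, such that $\rho(\sigma)\leq K$ and $n\mu(\sigma)-\rho(\sigma)\in\Z$. Then there is a finite set $Y$ in the interior of $\sigma$ such that $\rho+\sum_{y\in Y}\delta_y$ dominates $n\mu$.
\end{prop}

\begin{proof}
Put $r_v=ns_v-\int\lambda_v\,d\rho$ and $k_v=\lfloor r_v\rfloor-1$. For large $n$, we have $k_v\geq1$. The numbers $r_v-k_v$ lie in $[1,2)$, and their sum is an integer $k\leq2d+2$.

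For each vertex $v$, choose a set $Y_v$ of $k_v$ interior points at which $\lambda_v\geq1-\eta$. If $\eta$ is small, then we can choose a set $Z$ of $k$ further points, near the interior point $\sum_v(r_v-k_v)v/k$, such that $Y=Z\cup\bigcup_vY_v$ satisfies
\begin{equation}\label{eq:Moments}
\sum_{y\in Y}\lambda_v(y)=r_v\quad\text{for all }v.
\end{equation}
Indeed, this only prescribes the barycenter of $Z$.

By \eqref{eq:Moments}, it suffices to test concave functions $g$ which vanish at the vertices, and which are therefore nonnegative. Let $q_v$ maximize $g$ on $Y_v$, and define $L$ and $D$ as in Lemma~\ref{lem:Stability}. Let $a>0$ be the smallest mass of $\rho$ at a vertex, and consider the nonnegative measure
\[
\rho'=\rho+\sum_{y\in Z}\delta_y-a\sum_v\delta_v.
\]
Its mass is at most $K+2d+2$, and \eqref{eq:Moments} gives $\int\lambda_v\,d\rho'\leq ns_v-a-(1-\eta)k_v$. Since $g\leq L+D$, we obtain
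\begin{align*}
\int g\,d\rho+\sum_{y\in Y}g(y)&\leq\sum_vk_v\,g(q_v)+\int g\,d\rho'\\
&\leq\sum_v(ns_v-a+\eta k_v)\,g(q_v)+(K+2d+2)D.
\end{align*}
Take $n\geq(K+2d+2)/c$, and then $\eta$ so small that $\eta(k_v+Cn)\leq a$ for all $v$. By Lemma~\ref{lem:Stability}, the right hand side is at most $n\int g\,d\mu$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:Realization}}

\begin{proof}[Proof of Theorem~\ref{thm:Realization}]
Let $\mu=e^h\,dx$. Choose a triangulation $T$ of the domain of $h$ such that $h$ is affine on each simplex, and choose a rooted spanning tree of its dual graph. Let $X_0$ consist of the vertices of $T$ and, for each edge of the tree, the barycenter of the corresponding common facet. These points are distinct, as $d\geq2$.

We split $\sum_{x\in X_0}\delta_x$ into measures $\rho_\sigma$ on the simplices $\sigma\in T$. The unit mass at a vertex is divided equally among the simplices containing it. The remaining masses are divided from the leaves towards the root. Of the mass on the facet between $\sigma$ and its parent, $\sigma$ receives the portion in $[0,1)$ which makes $n\mu(\sigma)-\rho_\sigma(\sigma)$ an integer, and the parent receives the rest. The same number is then an integer for the root, because these numbers add up to $n-|X_0|$.

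For large $n$, Proposition~\ref{prop:Cell} with $K=|X_0|$ gives a set $Y_\sigma$ in the interior of each $\sigma$. Put $X=X_0\cup\bigcup_\sigma Y_\sigma$. Comparing total masses gives $|X|=n$, and Lemma~\ref{lem:Optimal}(b) gives $h_X=h$.

The last assertion follows because every Schlegel diagram is a regular subdivision \cite[Lecture 5]{Zie95}, that is, the set of cells of a tent function.
\end{proof}

\subsection{An obstruction}
Let $K_m$ be the simplicial $4$-polytope obtained by stacking a new vertex on each facet of $C(m,4)$. It has $m$ \emph{old} and $m(m-3)/2$ \emph{new} vertices.

\begin{prop}\label{prop:Kleetope}
For large $m$, every sample which realizes $K_m$ contains a point which is not a vertex.
\end{prop}

\begin{proof}
Assume that all $n<m^2$ sample points are vertices. Then each has weight $1/n$, by Corollary~\ref{cor:Balanced}. Let $h=h_X$ attain its maximum $H$ at $x_0$. Concavity gives $h((x+x_0)/2)\geq(h(x)+H)/2$, and so $\int e^{(h+H)/2}\leq8$. Hence the set $\{h<H-t\}$ has mass at most $8e^{-t/2}$. Put $t=2\log(64n)$, so that this mass is at most $1/(8n)$. Call a vertex \emph{high} if its height is at least $H-t$.

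Each cell contains exactly one new vertex, and the old vertices have total weight $m/n$. So, for all but $m^{3/2}$ new vertices $v$, the old vertices receive at most $m^{-1/2}/n$ from the cells containing $v$. The maximizers of $h$ form a face of a cell, so at most one new vertex is a maximizer. Let $v$ be a new vertex which is none of these exceptions.

One of the at most four cells containing $v$, say $\sigma$, has mass at least $1/(4n)$. Each old vertex of $\sigma$ receives at most the fraction $4m^{-1/2}$ of this mass. By Lemma~\ref{lem:Shares}(c), for large $m$ these three vertices lie at least a constant times $\sqrt m$ below the highest vertex of $\sigma$, so they are not high. The mass of $\sigma$ exceeds $1/(8n)$, so $v$ is high. As $v$ is not a maximizer, it has a higher neighbor. Thus the facet of $C(m,4)$ beneath $v$ has exactly one high vertex.

By Gale's condition, each facet of $C(m,4)$ is a union of two disjoint edges of an $m$-cycle. If $k$ edges of the cycle contain exactly one high vertex, then at most $k(m-k)\leq m^2/4$ facets do. But we have found at least $m(m-3)/2-m^{3/2}-1$ such facets, which is a contradiction for large $m$.
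\end{proof}

\end{document}
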